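\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{Sharper Bounds in the Level Aspect for Sup-Norms\\ of Half Integral Weight Cusp Forms}
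\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a cuspidal Hecke eigenform of half integral weight $\ka$, level $4N$ and arbitrary nebentypus, with $N$ odd and squarefree. We prove that $\|y^{\ka/2}f\|_\infty\ll_{\vep,\ka}N^{\frac12-\frac1{12}+\vep}\|y^{\ka/2}f\|_{L^2}$, which improves K{\i}ral's exponent $\frac12-\frac1{18}$. Outside $O(N^\vep)$ Hecke eigenspaces we reach the exponent $\frac12-\frac16$. For all but $O(Q^\vep)$ primes $N\le Q$ this last exponent holds for every eigenform.
\end{abstract}

\section{Introduction}

A cusp form $f$ of weight $\ka$ gives rise to a bounded function $y^{\ka/2}|f(z)|$ on a hyperbolic surface, and the ratio of its supremum to its $L^2$-norm measures how sharply it can peak. We give the surface $\Gamma_0(4N)\backslash\HH$ total mass one, fix the weight, and ask for which $\alpha$ the Hecke eigenforms satisfy
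\[
\|y^{\ka/2}f\|_\infty\ll_{\vep,\ka}N^{\alpha+\vep}\|y^{\ka/2}f\|_{L^2}.
\]
When $N$ is squarefree, $\alpha=\frac12$ is the trivial exponent.

In integral weight the trivial exponent was first beaten by Blomer and Holowinsky \cite{BH}, who built on the work of Iwaniec and Sarnak \cite{IS} in the eigenvalue aspect. For squarefree level, Harcos and Templier obtained $\alpha=\frac12-\frac1{12}$ in \cite{HT2} and $\alpha=\frac12-\frac16$ in \cite{HT3}. Khayutin, Nelson and Steiner \cite{KNS} reached $\alpha=\frac14$ for trivial nebentypus, by bounding a fourth moment through the norm of a quaternary theta series. In half integral weight the Hecke operators live on square determinants, and this makes amplification much more expensive. The best result known to us is the theorem of K{\i}ral \cite{Kiral} that $\alpha=\frac12-\frac1{18}$ is admissible for odd squarefree $N$. Under the same hypotheses we prove the following.

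\begin{theorem}\label{thm:main}
Let $N$ be odd and squarefree, and let $f$ be a cuspidal Hecke eigenform of half integral weight $\ka$, level $4N$ and nebentypus $\eta$. For every $\vep>0$,
\[
\|y^{\ka/2}f\|_\infty\ll_{\vep,\ka}N^{\frac12-\frac1{12}+\vep}\|y^{\ka/2}f\|_{L^2}.
\]
\end{theorem}

For almost every form the saving can be doubled, so that it matches \cite{HT3}. Write the eigenvalue of $T(p^2)$ on $f$ as $\eta(p)p^{\ka-1}\tau(p)$ for $p\nmid 2N$, and let $L_N$ be the power of two in $[N^{1/3},2N^{1/3})$. We call $f$ \emph{regular} if at least one tenth of the primes $p\in(L_N,2L_N]$ satisfy $p\nmid 2N$ and $|\tau(p)|\ge\frac12$.

\begin{theorem}\label{thm:regular}
If the form $f$ in Theorem \ref{thm:main} is regular, then
\begin{equation}\label{eq:third}
\|y^{\ka/2}f\|_\infty\ll_{\vep,\ka}N^{\frac12-\frac16+\vep}\|y^{\ka/2}f\|_{L^2}.
\end{equation}
Moreover, for fixed $\ka$:
\begin{enumerate}
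\item[(i)] The irregular eigenforms of level $4N$, for all characters $\eta$ together, lie in $O_{\vep,\ka}(N^\vep)$ Hecke eigenspaces.
\item[(ii)] For all but $O_{\vep,\ka}(Q^\vep)$ primes $N\le Q$, every eigenform of level $4N$ is regular.
\item[(iii)] The Riemann hypothesis for the adjoint $L$-functions of holomorphic newforms implies that \eqref{eq:third} holds without exception.
\end{enumerate}
\end{theorem}

We have not been able to prove \eqref{eq:third} unconditionally for irregular forms, or to show that they do not exist. It was already observed in \cite{IS} that a lower bound for Hecke eigenvalues leads to better sup-norm estimates; see \cite{Jung} and \cite{Huang} for unconditional uses of this in the eigenvalue aspect.

The frame of our proof is the amplification method as used in \cite{IS,HT2,HT3,Kiral}. For \eqref{eq:third} the count of matrices with square determinant in \cite[Lemma 2.2]{HT3} is essentially enough. The difficult case of Theorem \ref{thm:main} is the one where $\tau(p)$ is small for most $p$. The determinants that occur are then fourth powers, and treating them merely as squares leads to the exponent $\frac12-\frac1{14}$. Our main new estimate, Proposition \ref{prop:sparse}, counts matrices whose determinants lie in an arbitrary sparse set. It combines Kloosterman's method with the $L^2$-bound for the theta series of \cite{KNS}. We need a form of that bound which stays valid near the cusps, so we include a proof, following their strategy.

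The cusps also require a new estimate for $f$ itself. The proof of the Fourier bound in \cite[Proposition 2]{Kiral} applies a Rankin--Selberg estimate to sums shorter than the level, and we do not know how to make this uniform in $N$. We use instead Proposition \ref{prop:fourier}, which compares short sums of Fourier coefficients with long ones through the Hecke relations. A comparison of this kind appears in Soundararajan's work \cite{Sound}.

In outline, the argument runs as follows. We majorize $y^{\ka/2}|f|$ by a function $G$ of weight zero which is invariant under the Atkin--Lehner group. For each prime $p\nmid 2N$ it satisfies $G\le 2T_{p^j}G$ with $j=2$ or $j=4$, where $T_n$ is the ordinary Hecke operator. Suppose that $\|y^{\ka/2}f\|_{L^2}=1$ and that $j=4$ for most primes of size $L$. Summing over these primes and counting matrices, we get
\[
G(z)^2\ll N^{1+\vep}\Big(\frac1L+\frac{L^2}{\sqrt N}+\frac{L^4}{N}+y\Big)
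\]
on a fundamental set, while the Fourier expansion gives $G(z)^2\ll N^\vep(N/L+L^3/y)$. We take $L=N^{1/6}$ and pass from one bound to the other at $y=N^{-1/3}$.

\section{Notation}

We write $z=x+iy$, $e(z)=e^{2\pi iz}$ and $\mathrm{d}\mu=y^{-2}\dd x\dd y$, and $d_\HH$ is the hyperbolic distance. The group $\Gamma_\infty$ consists of the matrices $\pm\sm1b01$ with $b\in\Z$. Implied constants depend at most on $\ka$ and $\vep$, and $\vep$ may change from line to line. Since spaces of cusp forms are finite dimensional, we may assume that $N$ is large.

Let $2\ka$ be a positive odd integer and let $f\in S_\ka(4N,\eta)$, in the sense of Shimura \cite{Shimura}. Put $F=y^{\ka/2}f$. We normalize $f$ by
\[
\|F\|_{L^2}^2=\frac1{\mathcal V}\int_{\Gamma_0(4N)\backslash\HH}|F|^2\dd\mu=1,
\qquad \mathcal V=\mu(\Gamma_0(4N)\backslash\HH)\ll N^{1+\vep}.
\]
For functions of weight zero on $\Gamma_0(N)\backslash\HH$ we use the unnormalized inner product $\langle g_1,g_2\rangle=\int_{\Gamma_0(N)\backslash\HH}g_1\overline{g_2}\dd\mu$.

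Let $\mathfrak G$ be the group of pairs $(\gamma,\phi)$, where $\gamma=\sm abcd\in\SL_2(\R)$ and $\phi$ is a continuous function on $\HH$ with $\phi(z)^2=t(cz+d)/|cz+d|$ for a constant $t$ of modulus one. It acts by $(F|(\gamma,\phi))(z)=\phi(z)^{-2\ka}F(\gamma z)$. For $\gamma\in\Gamma_0(4)$ put
\[
\gamma^*=(\gamma,J(\gamma,\cdot)),\qquad J(\gamma,z)=\vep_d^{-1}\kron cd\frac{(cz+d)^{1/2}}{|cz+d|^{1/2}},
\]
where $\vep_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. Thus $\gamma^*$ is the unique lift of $\gamma$ which fixes $\theta_0(z)=y^{1/4}\sum_{n\in\Z}e(n^2z)$ in weight $\frac12$, and $F|\gamma^*=\eta(d)F$ for $\gamma\in\Gamma_0(4N)$.

We recall the Hecke operators from \cite[\S1]{Shimura}. Let $p\nmid2N$, $\xi_p=\sm{1/p}00p$ and $M\in\{4,4N\}$. The double coset $\Delta_p(M)=\Gamma_0(M)\xi_p\Gamma_0(M)$ consists of the $\gamma\in\SL_2(\Q)$ for which $p\gamma$ is a primitive integral matrix with lower left entry divisible by $M$. It is a union of $p^2+p$ cosets of $\Gamma_0(M)$. The lift extends to $\Delta_p(4)$ by $(\gamma_1\xi_p\gamma_2)^*=\gamma_1^*(\xi_p,1)\gamma_2^*$, and
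\begin{equation}\label{eq:lift}
\gamma^*=\Big(\gamma,\ \vep_p^{-1}\kron{-b}p\Big)\qquad\text{for }\gamma=\sm1{b/p}01,\quad p\nmid b.
\end{equation}
The operator $\overline{\eta}(p)p^{1-\ka}T(p^2)$ on $f$ corresponds to the operator
\[
\sT_pF=\frac1p\sum_{\gamma\in\Gamma_0(4N)\backslash\Delta_p(4N)}\overline\eta(d_\gamma)\,F|\gamma^*,
\]
where $d_\gamma\in\Z[1/p]$ is the lower right entry of $\gamma$. By a Hecke eigenform we mean a form with $\sT_pF=\tau(p)F$ for all $p\nmid2N$. Nothing is assumed at the other primes.

On functions of period one we define the weight zero operators
\[
T_ng(z)=\frac1{\sqrt n}\sum_{\substack{ad=n\\ d>0}}\ \sum_{b\bmod d}g\Big(\frac{az+b}d\Big),\qquad (n,N)=1.
\]
On $L^2(\Gamma_0(N)\backslash\HH)$ they are self-adjoint and satisfy $T_mT_n=\sum_{d\mid(m,n)}T_{mn/d^2}$.

For $\ell\mid N$ we always write $\ell'=N/\ell$, and we put
\begin{equation}\label{eq:Rl}
R_\ell=\Big\{\frac1{\sqrt\ell}\begin{pmatrix}\ell a&b\\Nc&\ell d\end{pmatrix}:a,b,c,d\in\Z\Big\},
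\qquad W_\ell=\{B\in R_\ell:\det B=1\}.
\end{equation}
The letters $a,b,c,d$ attached to an element of $R_\ell$ refer to these coordinates. One has $R_\ell R_m\subset R_{\ell m/(\ell,m)^2}$. The sets $W_\ell$ are the cosets of $W_1=\Gamma_0(N)$ in the Atkin--Lehner group $A_0(N)=\bigcup_{\ell\mid N}W_\ell$. This group normalizes each $R_\ell$ and commutes with the $T_n$. As $N$ is squarefree, it is transitive on $\Q\cup\{\infty\}$. Every $B\in W_\ell$ factors as
\begin{equation}\label{eq:factor}
Bz=C(\ell z),\qquad C=\sm ab{\ell'c}{\ell d}\in\SL_2(\Z).
\end{equation}
Finally, $\cF$ is the set of $z\in\HH$ with $|x|\le\frac12$ and $\Im Bz\le y$ for all $B\in A_0(N)$.

\section{Bounding the supremum norm}

We begin with some standard facts about the Atkin--Lehner group.

\begin{lemma}\label{lem:cusps}
Let $z\in\HH$.
\begin{enumerate}
\item[(a)] There are $\ell\mid N$ and $B\in W_\ell$ with $\Im Bz\ge\sqrt3/(2\ell')$.
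\item[(b)] If $B\in A_0(N)$ and $B\notin\Gamma_\infty$, then $\Im Bz\le1/(Ny)$.
\item[(c)] For $\ell\mid N$ and $y_0>0$, the number of $B\in\Gamma_\infty\backslash W_\ell$ with $\Im Bz\ge y_0$ is $\ll1+1/(Ny_0)$.
\end{enumerate}
In particular every orbit of $A_0(N)$ meets $\cF$. For $z\in\cF$ we have $y\ge\sqrt3/(2N)$, and $\Im Bz\le N^{-1/2}$ for all $B\in A_0(N)$ outside $\Gamma_\infty$.
\end{lemma}

\begin{proof}
For $B\in W_\ell$ we have $\Im Bz=\ell y/|Ncz+\ell d|^2$. Reducing $Nz$ modulo $\SL_2(\Z)$, we find coprime $c,d_0$ with $Ny/|Ncz+d_0|^2\ge\sqrt3/2$. Put $\ell=(d_0,N)$ and $d=d_0/\ell$. Then $(\ell d,\ell'c)=1$, so $(c,d)$ belongs to an element of $W_\ell$. This proves (a). Part (b) holds because $c\ne0$ outside $\Gamma_\infty$. In (c) we are counting primitive pairs $(c,d)$ in an ellipse of area $\pi/(Ny_0)$ centred at the origin. The last claim follows from $\min(y,1/(Ny))\le N^{-1/2}$.
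\end{proof}

Instead of following $F$ through the Atkin--Lehner operators, we will bound the function
\[
G(z)=\max_{B\in A_0(N)}|F(Bz)|.
\]
It is invariant under $A_0(N)$, so $\|F\|_\infty=\sup_{z\in\cF}G(z)$. Replacing the maximum of the squares by their sum over $\Gamma_0(4N)\backslash A_0(N)$, we get
\begin{equation}\label{eq:GL2}
\langle G,G\rangle\le[A_0(N):\Gamma_0(N)]\,\mathcal V\ll N^{1+\vep}.
\end{equation}

The next lemma says that the usual Hecke relation holds at every cusp, up to phases.

\begin{lemma}\label{lem:relation}
For each $B\in A_0(N)$ there are numbers $A(n)$ with
\[
|F(Bz)|=y^{\ka/2}\Big|\sum_{n\ge1}A(n)n^{\frac{\ka-1}2}e(nz/4)\Big|
\]
and the following property. For each $p\nmid2N$ there are $\omega_1,\omega_2,\omega_3$ of modulus one such that
\begin{equation}\label{eq:relation}
\tau(p)A(n)=\omega_1A(p^2n)+\omega_2\kron np\frac{A(n)}{\sqrt p}+\omega_3A(n/p^2)\qquad(n\ge1).
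\end{equation}
Here $A(n/p^2)=0$ if $p^2\nmid n$.
\end{lemma}

\begin{proof}
Write $Bz=C(\ell z)$ as in \eqref{eq:factor}. Multiplying on the left by an element of $\Gamma_\infty$, we may assume that $\ell\mid a$ and $\ell'\mid b$. Then $C$ is diagonal or antidiagonal modulo each prime factor of $N$. Choose a lift $\tilde C\in\mathfrak G$ and put $H=F|\tilde C$, so that $|F(Bz)|=|H(\ell z)|$.

For every $C\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:normal}
\tilde C\gamma^*\tilde C^{-1}=(C\gamma C^{-1})^*\qquad(\gamma\in\Gamma(4)).
\end{equation}
Indeed, this is clear for $C=\sm1101$. For $C=\sm0{-1}10$, the function $\theta_0|\tilde C$ is a multiple of $\theta_0(z/4)$, which is fixed by $\gamma^*$ since $\kron{4c}d=\kron cd$. So the left side of \eqref{eq:normal} fixes $\theta_0$, as required. These two matrices generate $\SL_2(\Z)$.

For our $C$, the matrix $C\sm1{4\ell}01C^{-1}$ lies in $\Gamma_1(4N)$. By \eqref{eq:normal}, $H$ has period $4\ell$. Since $f$ is cuspidal, $H(\ell z)=y^{\ka/2}\sum_{n\ge1}A(n)n^{(\ka-1)/2}e(nz/4)$ for some $A(n)$.

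Let $\mathcal D$ be the set of $\delta\in\Delta_p(4)$ with $\delta\equiv I\pmod4$. It is stable under conjugation by $\SL_2(\Z)$. It is a single double coset of $\Gamma(4)$, because $\Gamma(4)$ is dense in $\SL_2(\Z_p)$. Hence \eqref{eq:normal} shows that $\tilde C\delta^*\tilde C^{-1}$ and $(C\delta C^{-1})^*$ differ by a scalar of modulus one which is the same for all $\delta\in\mathcal D$.

Choose the sign so that $\pm p\equiv1\pmod4$, and let $\delta$ run over the three families
\[
\pm\xi_p\sm1{4Nb}01\quad(0\le b<p^2),\qquad\sm1{4Nb/p}01\quad(0<b<p),\qquad\pm\xi_p^{-1}.
\]
These are $p^2+p$ elements of $\mathcal D$, inequivalent under left multiplication by $\SL_2(\Z)$. Modulo $4N$ they are diagonal and depend only on the family. Therefore the matrices $C\delta C^{-1}$ represent $\Gamma_0(4N)\backslash\Delta_p(4N)$, and their lower right entries modulo $4N$ depend only on the family. We use these representatives in $\sT_pF=\tau(p)F$ and apply $\tilde C$. With \eqref{eq:lift} this gives
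\[
\tau(p)H(z)=\frac{\omega_1}p\sum_{b\bmod p^2}H\Big(\frac{z+4Nb}{p^2}\Big)
+\frac{\omega_2'}p\sum_{b\bmod p}\kron bpH\Big(z+\frac{4Nb}p\Big)+\frac{\omega_3}pH(p^2z),
\]
where the three constants have modulus one. Comparing Fourier coefficients and evaluating the Gauss sum, we obtain \eqref{eq:relation}.
\end{proof}

Let $N^{1/6}\le L\le N$ and $j\in\{2,4\}$. By an \emph{amplifier of length $L$ and type $j$} we mean a set $\cP$ of primes in $(L,2L]$, none dividing $2N$, such that $|\cP|\gg L/\log L$ and, for all $p\in\cP$,
\[
|\tau(p)|\ge\tfrac12\quad\text{if }j=2,\qquad\qquad|\tau(p)|<\tfrac12\quad\text{if }j=4.
\]
For each such $L$ there is an amplifier of at least one of the two types.

\begin{prop}\label{prop:fourier}
If there is an amplifier of length $L$ and type $j$, then for all $z\in\HH$,
\[
G(z)^2\ll N^\vep\Big(\frac NL+\frac{L^{j-1}}y\Big).
\]
\end{prop}

\begin{proof}
Fix $B\in A_0(N)$, let $A(n)$ be as in Lemma \ref{lem:relation}, and let $Z\ge1$. By Lemma \ref{lem:cusps}(c), the strip $0\le x\le4$, $y\ge1/Z$ covers $\Gamma_0(N)\backslash\HH$ at most $O(1+Z/N)$ times. Parseval's identity and \eqref{eq:GL2} give
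\begin{equation}\label{eq:long}
\sum_{n\le Z}|A(n)|^2\ll\int_{1/Z}^\infty\int_0^4|F(Bz)|^2\,\frac{\mathrm{d}x\dd y}{y^2}\ll N^\vep(N+Z).
\end{equation}

Let $p\in\cP$ and $p\nmid n$. As $N$ is large, $p^{-1/2}\le\frac14$. If $j=2$, then \eqref{eq:relation} gives $|A(p^2n)|\ge\frac14|A(n)|$. If $j=4$, it gives $|A(p^2n)|\le\frac34|A(n)|$, and the same relation at $p^2n$ gives
\[
|A(p^4n)|\ge|A(n)|-\tfrac12|A(p^2n)|\ge\tfrac58|A(n)|.
\]
An integer up to $N(2L)^4$ has $O(1)$ prime factors in $\cP$. For $Z\le N$ we deduce that
\[
|\cP|\sum_{n\le Z}|A(n)|^2\ll\sum_{p\in\cP}\sum_{n\le Z}|A(p^jn)|^2\ll\sum_{m\le(2L)^jZ}|A(m)|^2.
\]
By \eqref{eq:long}, it follows that $\sum_{n\le Z}|A(n)|^2\ll N^\vep(N/L+L^{j-1}Z)$. For $Z>N$ this bound is contained in \eqref{eq:long}. Finally $\sum_{n\ge1}y^\ka n^{\ka-1}e^{-\pi ny/2}\ll1$, so Cauchy's inequality gives
\[
|F(Bz)|^2\ll\sum_{n\ge1}|A(n)|^2e^{-\pi ny/2}.
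\]
Partial summation completes the proof.
\end{proof}

This settles the points high in the cusps. For the remaining points we use an automorphic kernel, which can be taken of weight zero since we work with $G$.

\subsection{The Automorphic Kernel}

Put
\[
K_z(w)=\#\{\gamma\in\Gamma_0(N)/\{\pm1\}:d_\HH(\gamma w,z)\le1\}.
\]
By unfolding, $\langle g,K_z\rangle$ is the integral of $g$ over the ball of radius one about $z$. Move $z$ to $i$ by an element of $\SL_2(\R)$ and apply the mean value inequality for holomorphic functions. This shows that $|F(z)|\ll\int_{d_\HH(w,z)\le1}|F(w)|\dd\mu(w)$ uniformly in $z$. The same inequality at the points $Bz$ gives
\begin{equation}\label{eq:mean}
G(z)\ll\langle G,K_z\rangle.
\end{equation}
Define
\[
M(z,n)=\#\{\gamma\in R_1:\det\gamma=n,\ d_\HH(\gamma z,z)\le2\}.
\]
For $(n,N)=1$, unfolding and the triangle inequality give
\begin{equation}\label{eq:kernel}
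\langle T_nK_z,K_z\rangle=\frac1{2\sqrt n}\sum_{\substack{\gamma\in R_1\\\det\gamma=n}}\mu\{w:d_\HH(w,z)\le1,\ d_\HH(\gamma w,z)\le1\}\ll\frac{M(z,n)}{\sqrt n}.
\end{equation}

\subsection{Amplification}

Although $G$ is not an eigenfunction, it inherits two inequalities from $F$.

\begin{lemma}\label{lem:dominate}
For $p\nmid2N$ we have, pointwise,
\[
|\tau(p)|\,G\le T_{p^2}G,\qquad\big|\tau(p)^2-1-p^{-1}\big|\,G\le T_{p^4}G.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.7]{Shimura}, $\sT_p=\sU+\sQ+\sV$, where the three operators act on a series $y^{\ka/2}\sum A(n)n^{(\ka-1)/2}e(nz)$ by replacing $A(n)$ with
\[
\overline\eta(p)A(p^2n),\qquad\pm p^{-1/2}\kron npA(n),\qquad\eta(p)A(n/p^2)
\]
respectively. The sign depends only on $p$ and $\ka$. Equivalently, for some $\omega$ of modulus one,
\begin{gather*}
\sU F(z)=\frac{\overline\eta(p)}p\sum_{b\bmod p^2}F\Big(\frac{z+b}{p^2}\Big),\qquad
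\sQ F(z)=\frac\omega p\sum_{b\bmod p}\kron bpF\Big(z+\frac bp\Big),\\
\sV F(z)=\frac{\eta(p)}pF(p^2z).
\end{gather*}
Hence $|\tau(p)||F|\le T_{p^2}|F|$. From the action on coefficients, $\sU\sV=1$ and $\sU\sQ=\sQ\sV=0$, so
\[
\sT_p^2-1-p^{-1}=\sU^2+\sQ\sU+(\sV\sU+\sQ^2-p^{-1})+\sV\sQ+\sV^2.
\]
The operator in brackets multiplies $A(n)$ by $1_{p^2\mid n}-p^{-1}1_{p\mid n}$. It therefore sends $F$ to $p^{-2}\sum_b F(z+b/p^2)$, where $b$ runs over the units modulo $p^2$. Thus each of the five terms is $p^{-2}$ times a sum of values $F((az+b)/d)$, with coefficients of modulus one, over distinct residues $b$ modulo $d$. Here $ad=p^4$, and $a=1,p,p^2,p^3,p^4$ respectively. It follows that $|\tau(p)^2-1-p^{-1}||F|\le T_{p^4}|F|$.

Now evaluate both inequalities at $Bz$, use $(T_n|F|)(Bz)\le(T_nG)(Bz)=(T_nG)(z)$, and take the maximum over $B\in A_0(N)$.
\end{proof}

\begin{prop}\label{prop:amp}
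If $\cP$ is an amplifier of length $L$ and type $j$, then
\[
G(z)^2\ll\frac{N^{1+\vep}}{L^2}\Bigg(\sum_{\substack{p,p'\in\cP\\p\ne p'}}\frac{M(z,(pp')^j)}{(pp')^{j/2}}+\sum_{p\in\cP}\sum_{i=0}^j\frac{M(z,p^{2i})}{p^i}\Bigg).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:dominate} gives $G\le2T_{p^j}G$ for $p\in\cP$. By \eqref{eq:mean} and self-adjointness,
\[
|\cP|\,G(z)\ll\Big\langle G,\sum_{p\in\cP}T_{p^j}K_z\Big\rangle.
\]
Apply Cauchy's inequality and \eqref{eq:GL2}, expand $(\sum_pT_{p^j})^2$ by the Hecke relations, and use \eqref{eq:kernel}.
\end{proof}

\subsection{Counting Matrices}

From now on $z\in\cF$. Put $\sigma=y^{-1/2}\sm yx01$. For a real matrix $\gamma$, let $\|\gamma\|^2=\|\gamma\|_z^2$ be the sum of the squares of the entries of $\sigma^{-1}\gamma\sigma$. Then $\|B\gamma B^{-1}\|_{Bz}=\|\gamma\|_z$ for $B\in\SL_2(\R)$. If $\det\gamma>0$, then $\|\gamma\|^2=2\det\gamma\cdot\cosh d_\HH(\gamma z,z)$. So the matrices counted by $M(z,n)$ satisfy $\|\gamma\|^2\le8n$.

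An element of $R_\ell$ with $c=0$ has
\begin{equation}\label{eq:uppernorm}
\|\gamma\|^2=\ell(a^2+d^2)+\frac{(b+\ell(a-d)x)^2}{\ell y^2}.
\end{equation}
Let $M^*(z,n)$ be the part of $M(z,n)$ with $c\ne0$. By \eqref{eq:uppernorm} and the divisor bound,
\begin{equation}\label{eq:upper}
M(z,n)-M^*(z,n)\ll n^\vep(1+y\sqrt n).
\end{equation}

To treat $c\ne0$ we pass from $\gamma\in R_\ell$ to the traceless matrix $X=2\gamma-(\tr\gamma)I$. It satisfies $\|X\|\le2\|\gamma\|$, and with $h=a-d$ it lies in the lattice
\[
\Lambda_\ell=\Big\{[h,b,c]:=\frac1{\sqrt\ell}\begin{pmatrix}\ell h&2b\\2Nc&-\ell h\end{pmatrix}:h,b,c\in\Z\Big\}.
\]
This lattice is normalized by $A_0(N)$, and
\begin{equation}\label{eq:Xnorm}
\ell\|X\|^2=2(\ell h-2Ncx)^2+4y^{-2}(b+\ell hx-Ncx^2)^2+4N^2c^2y^2.
\end{equation}
It carries the integral bilinear form $q(X,X')=\frac12\tr(XX')=\ell hh'+2\ell'(bc'+b'c)$. We write $q(X)=q(X,X)=-\det X$. Then
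\begin{equation}\label{eq:gram}
|q(X,X')|\le\tfrac12\|X\|\|X'\|,\qquad q(X,X')^2\equiv q(X)q(X')\pmod{\ell'}.
\end{equation}
The matrix $\gamma$ is determined by $X$ and $t=a+d$, and
\begin{equation}\label{eq:det}
4\det\gamma=\ell t^2-q(X),\qquad|t|\le\sqrt2\,\|\gamma\|.
\end{equation}

Parts (b) and (c) below are versions, for the matrix algebra, of the Type I and Type II estimates of \cite{KNS}.

\begin{lemma}\label{lem:ternary}
Let $\ell\mid N$, $T\ge1$ and $\Omega=1+T^2/\ell'$. Let $\mathcal X$ be the set of $X\in\Lambda_\ell$ with $c\ne0$ and $\|X\|\le T$. Every $X\in\mathcal X$ has $\|X\|\ge\sqrt2$, and
\begin{enumerate}
\item[(a)] $\#\{X\in\mathcal X:q(X)=0\}\ll(NT)^\vep T/\sqrt{\ell'}$;
\item[(b)] $\#\mathcal X\ll T\Omega$;
\item[(c)] $\#\{X\in\mathcal X:q(X)=D\}\ll(NT)^\vep\Omega$, uniformly in $D\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in\Lambda_\ell$ be nonzero. If $q(X)\ne0$, then $\|X\|\ge\sqrt2$ by \eqref{eq:gram}. If $q(X)=0$, then $X$ is nilpotent, and its kernel defines a cusp. Choose $B\in A_0(N)$ sending this cusp to $\infty$. Then
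\begin{equation}\label{eq:nilp}
BXB^{-1}=[0,k,0],\qquad\|X\|=\frac{2|k|}{\sqrt\ell\,\Im Bz}
\end{equation}
for an integer $k\ne0$. If $c\ne0$, then $B\notin\Gamma_\infty$, so $\Im Bz\le N^{-1/2}$ and $\|X\|\ge2$. This proves the first assertion.

(a) By \eqref{eq:nilp} the number in question is at most $T\sqrt\ell\sum_B\Im Bz$, where $B\in\Gamma_\infty\backslash A_0(N)$ is restricted by $2/(T\sqrt\ell)\le\Im Bz\le N^{-1/2}$. Splitting this range dyadically and using Lemma \ref{lem:cusps}(c), we find that $\sum_B\Im Bz\ll(NT)^\vep N^{-1/2}$.

(b) Suppose first that $y\ge N^{-1/2}$. Choosing $c$, $h$, $b$ in this order in \eqref{eq:Xnorm}, we get
\[
\#\mathcal X\ll\frac{T\sqrt\ell}{Ny}\cdot T\cdot(1+T\sqrt\ell\,y).
\]
If $\mathcal X$ is not empty, then $T\sqrt\ell\,y\ge2Ny^2\ge2$. So $\#\mathcal X\ll T^3/\ell'$.

Now let $y<N^{-1/2}$, so that $\Im Bz\le N^{-1/2}$ for all $B\in A_0(N)$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $\Lambda_\ell$. The first paragraph of the proof shows that $\lambda_1\ge1$. By \eqref{eq:Xnorm} the covolume is $4\sqrt2N/\sqrt\ell$, so $\lambda_1\lambda_2\lambda_3\gg\ell'$.

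We claim that $\lambda_1\lambda_2\gg\sqrt{\ell'}$. Let $X_1,X_2\in\Lambda_\ell$ be independent. If $q(X_1,X_2)^2\ne q(X_1)q(X_2)$, then $\|X_1\|^2\|X_2\|^2\ge\ell'$ by \eqref{eq:gram}. Otherwise their span contains a nonzero lattice vector $X$ which is $q$-orthogonal to both. In particular $q(X)=0$. With $B$ as in \eqref{eq:nilp}, the vectors $BX_iB^{-1}$ are $q$-orthogonal to $[0,1,0]$, so they lie in the sublattice $c=0$. For the norm $\|\cdot\|_{Bz}$ this sublattice has covolume $2\sqrt2/\Im Bz$. Hence $\|X_1\|\|X_2\|\ge\sqrt N$, and the claim follows. The standard lattice point bound now gives
\[
\#\mathcal X\ll\prod_{i=1}^3\Big(1+\frac T{\lambda_i}\Big)\ll T+\frac{T^2}{\sqrt{\ell'}}+\frac{T^3}{\ell'}\ll T\Omega.
\]

(c) By (a) we may assume that $D\ne0$. Fix one solution $X_0=[h_0,b_0,c_0]$. For any solution $X=[h,b,c]$ put $m=q(X,X_0)$. By \eqref{eq:gram}, $|m|\le T^2$ and $m^2\equiv D^2\pmod{\ell'}$. Since $\ell'$ is squarefree, there are $\ll N^\vep\Omega$ possible values of $m$.

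If $m=\pm D$, then $q(X\mp X_0)=0$. The solutions with $c\ne\pm c_0$ are accounted for by (a), with $2T$ in place of $T$. If $c=\pm c_0$, then $h=\pm h_0$, and $q(X)=q(X_0)$ forces $X=\pm X_0$.

Suppose that $m^2\ne D^2$. The last coordinate of $c_0X-cX_0$ vanishes, so $q(c_0X-cX_0)=\ell(c_0h-ch_0)^2$. After multiplication by $D$ this reads
\[
\xi^2-D\ell\zeta^2=(m^2-D^2)c_0^2,\qquad\xi=Dc-mc_0,\quad\zeta=c_0h-ch_0.
\]
For given $m$, the right side is a fixed nonzero integer, and $(\xi,\zeta)$ determines $c$, $h$ and then $b$. All the integers in this equation are $\ll(NT)^{O(1)}$, by \eqref{eq:Xnorm} and Lemma \ref{lem:cusps}. Such an equation has $\ll(NT)^\vep$ solutions of this size. If $D\ell$ is a square, this is the divisor bound. If not, $\xi+\zeta\sqrt{D\ell}$ generates one of $\ll(NT)^\vep$ ideals of $\Q(\sqrt{D\ell})$. Each ideal has $\ll\log(NT)$ generators of the permitted size, since a real quadratic fundamental unit is at least $(1+\sqrt5)/2$.
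\end{proof}

We draw two consequences. The first is a variant of \cite[Lemma 2.2]{HT3} which includes the parabolic matrices.

\begin{lemma}\label{lem:squares}
For $T\ge1$ we have $\sum_{m\le T}M^*(z,m^2)\ll(NT)^\vep(T+T^3/N)$.
\end{lemma}

\begin{proof}
Take $\ell=1$. We have $\|X\|\le6T$, and $q(X)=(t-2m)(t+2m)$ by \eqref{eq:det}. If $q(X)\ne0$, then $X$ leaves $\ll T^\vep$ choices for $(t,m)$, and we apply Lemma \ref{lem:ternary}(b). If $q(X)=0$, there are $\ll T$ choices for $(t,m)$. By Lemma \ref{lem:ternary}(a) these matrices contribute $\ll(NT)^\vep T^2/\sqrt N$, which is acceptable.
\end{proof}

\begin{lemma}\label{lem:pairs}
With $\ell,T,\Omega$ as in Lemma \ref{lem:ternary}, the number of pairs $\gamma_1,\gamma_2\in R_\ell$ with $c_1c_2\ne0$, $\det\gamma_1=\det\gamma_2$ and $\|\gamma_1\|,\|\gamma_2\|\le T$ is $\ll(NT)^\vep T^2\Omega^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:det}, $\ell(t_1^2-t_2^2)=q(X_1)-q(X_2)$. There are $\ll T^2\Omega^2$ pairs $(X_1,X_2)$, and those with $q(X_1)\ne q(X_2)$ leave $\ll T^\vep$ choices for $(t_1,t_2)$. There are $\ll(NT)^\vep T\Omega^2$ pairs with $q(X_1)=q(X_2)$, and they leave $\ll T$ choices.
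\end{proof}

\subsection{Counting with Sparse Determinants}

The next estimate takes advantage of the sparseness of the fourth powers.

\begin{prop}\label{prop:sparse}
Let $z\in\cF$ and $Y\ge1$, and let $\cS\subset[1,Y]$ be a set of integers coprime to $N$. Then
\[
\sum_{n\in\cS}M^*(z,n)\ll(NY)^\vep\Big(|\cS|^{1/2}Y^{1/2}+\frac{|\cS|Y^{3/4}}{N^{1/2}}+\frac{|\cS|Y}N\Big).
\]
\end{prop}

We keep $z$ fixed and introduce a second variable $s=u+iv\in\HH$. Put
\[
\theta^{(\ell)}(s)=v\sum_{\gamma\in R_\ell}e^{-\pi v\|\gamma\|^2}e(u\det\gamma),\qquad
\vartheta(s)=y\sqrt v\sum_{a,d\in\Z}e^{-\pi v(a^2+d^2)}e(adu),
\]
and $\Theta=\theta^{(1)}-\vartheta$. The series $\theta^{(1)}$ is the one used in \cite{KNS}. Subtracting $\vartheta$ removes the part of it which grows with $y$.

\begin{lemma}\label{lem:theta}
The function $\Theta$ is invariant under $\Gamma_0(N)$. For $B\in W_\ell$,
\begin{equation}\label{eq:expansion}
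\Theta(Bs)=v\sum_{\substack{\gamma\in R_\ell\\c\ne0}}e^{-\pi v\|\gamma\|^2}e(u\det\gamma)
+v\sum_{a,d\in\Z}\rho_\ell(a-d,v)e^{-\pi\ell v(a^2+d^2)}e(\ell adu),
\end{equation}
where the numbers $\rho_\ell(h,v)$ do not depend on $u$ or $B$ and satisfy $|\rho_\ell(h,v)|\le1$.
\end{lemma}

\begin{proof}
If $\gamma\in R_\ell$ has rows $r_1,r_2$, then $\sigma^{-1}\gamma\sigma$ has rows $y^{-1/2}(r_1-xr_2)\sigma$ and $y^{1/2}r_2\sigma$. The row $r_1$ runs over $\ell^{1/2}\Z\times\ell^{-1/2}\Z$, which is self-dual for the determinant pairing. Poisson summation in $r_1$ gives
\[
\theta^{(\ell)}(s)=y\sum_{\gamma\in R_\ell}e(-x\det\gamma)\exp\Big(-\frac{\pi y}v\big|(1,s)\gamma\sigma\big|^2\Big),
\]
where $|\cdot|$ is the Hermitian norm on complex row vectors. For $B\in W_\ell$, let $B'\in W_\ell$ be obtained by exchanging the diagonal entries of $B$. The vectors $(1,Bs)/\sqrt{\Im Bs}$ and $(1,s)B'/\sqrt v$ differ by a scalar of modulus one, and $B'R_1=R_\ell$. Hence $\theta^{(1)}(Bs)=\theta^{(\ell)}(s)$.

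Similarly, Poisson summation in $a$ gives $\vartheta(s)=y\sum_{k,d\in\Z}\exp(-\pi|ds+k|^2/v)$, which is invariant under $\SL_2(\Z)$. So $\vartheta(Bs)=\vartheta(\ell s)$ by \eqref{eq:factor}. In view of \eqref{eq:uppernorm}, we obtain \eqref{eq:expansion} with
\[
\rho_\ell(h,v)=\sum_{b\in\Z}\exp\Big(-\frac{\pi v(b+\ell hx)^2}{\ell y^2}\Big)-y\sqrt{\ell/v}.
\]
This is the difference between the sum and the integral of a positive unimodal function with maximum one. Its absolute value is therefore at most one.
\end{proof}

The term $a=d=0$ in \eqref{eq:expansion} is not square integrable. We remove it high in the cusps by means of the incomplete Eisenstein series
\[
E(s)=\sum_{\ell\mid N}\ \sum_{B\in\Gamma_\infty\backslash W_\ell}\varphi_\ell(\Im Bs),\qquad\varphi_\ell(v)=v\,\rho_\ell(0,v)\,1_{v>2}.
\]

\begin{lemma}\label{lem:norm}
Uniformly for $z\in\cF$, we have $\langle\Theta-E,\Theta-E\rangle\ll N^\vep$.
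\end{lemma}

\begin{proof}
Choose $B_\ell\in W_\ell$ and put $v_\ell=\sqrt3/(2\ell')$. By Lemma \ref{lem:cusps}(a),
\[
\langle\Theta-E,\Theta-E\rangle\le\sum_{\ell\mid N}\int_{v_\ell}^\infty\int_0^1|(\Theta-E)(B_\ell s)|^2\,\frac{\mathrm{d}u\dd v}{v^2}.
\]
For $v\ge v_\ell$ we have $1/(Nv)<2$, so $E(B_\ell s)=\varphi_\ell(v)$ by Lemma \ref{lem:cusps}(b). Thus $(\Theta-E)(B_\ell s)$ is the sum of three parts, which we estimate separately.

The first part is $v\rho_\ell(0,v)1_{v\le2}$. It contributes at most $2$ to the integral.

The second is the sum over $c\ne0$ in \eqref{eq:expansion}. Integration over $u$ and then $v$ shows that it contributes
\[
\sum_{\substack{\gamma_1,\gamma_2\in R_\ell,\ c_1c_2\ne0\\\det\gamma_1=\det\gamma_2}}\frac{\exp(-\pi v_\ell(\|\gamma_1\|^2+\|\gamma_2\|^2))}{\pi(\|\gamma_1\|^2+\|\gamma_2\|^2)}.
\]
Here $\|\gamma_1\|^2+\|\gamma_2\|^2\ge1$, by the first assertion of Lemma \ref{lem:ternary}. We group the terms for which this quantity lies in $(T^2/4,T^2]$, where $T=1,2,4,\dots$. By Lemma \ref{lem:pairs} the total is
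\[
\ll\sum_T(NT)^\vep\Big(1+\frac{T^2}{\ell'}\Big)^2\exp\Big(-\frac{T^2}{2\ell'}\Big)\ll N^{2\vep}.
\]

The third part is the sum over $(a,d)\ne(0,0)$. Since $|\rho_\ell|\le1$, its contribution is bounded by the analogous sum over pairs of nonzero diagonal matrices in $R_\ell$. The equation $a_1d_1=a_2d_2$ has $\ll T^{2+\vep}$ solutions in integers of absolute value at most $T$, so the same argument applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Let $I=[1/Y,2/Y]$ and define the Poincar\'e series
\[
P(s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\psi(\gamma s),\qquad\psi(s)=1_I(v)\sum_{n\in\cS}e(nu).
\]
It is bounded and compactly supported on $\Gamma_0(N)\backslash\HH$. Unfolding and using \eqref{eq:expansion} with $\ell=1$, we get
\[
\langle\Theta,P\rangle=\sum_{n\in\cS}\int_I\Bigg(\sum_{\substack{\gamma\in R_1,\ c\ne0\\\det\gamma=n}}e^{-\pi v\|\gamma\|^2}+O(n^\vep)\Bigg)\frac{\mathrm{d}v}v.
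\]
The terms of the inner sum are positive, and they are $\gg1$ for the matrices counted by $M^*(z,n)$. Cauchy's inequality and Lemma \ref{lem:norm} now give
\begin{equation}\label{eq:three}
\sum_{n\in\cS}M^*(z,n)\ll|\cS|Y^\vep+N^\vep\langle P,P\rangle^{1/2}+|\langle E,P\rangle|.
\end{equation}

Unfold one factor of $\langle P,P\rangle$, and split the other according to the lower left entry $c$. This gives
\[
\langle P,P\rangle\le|\cS|Y+\sum_{n,n'\in\cS}\ \sum_{\substack{c>0\\N\mid c}}|S(n,n';c)|\int_I\int_\R1_I\Big(\frac v{c^2(u^2+v^2)}\Big)\frac{\mathrm{d}u\dd v}{v^2},
\]
where $S(n,n';c)$ is the Kloosterman sum. The integrand vanishes unless $c^2(u^2+v^2)\le vY$, which implies $c\le Y$ and $|u|\le\sqrt2/c$. So the double integral is $\ll Y/c$. Weil's bound $S(n,n';c)\ll(n,c)^{1/2}c^{1/2+\vep}$ (see \cite[Corollary 11.12]{IK}) and the condition $(n,N)=1$ yield
\[
\langle P,P\rangle\ll|\cS|Y+|\cS|Y^{1+\vep}\sum_{n\in\cS}\sum_{k\le Y/N}\frac{(n,k)^{1/2}}{(Nk)^{1/2}}\ll|\cS|Y+\frac{|\cS|^2Y^{3/2+2\vep}}N.
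\]

It remains to bound $\langle E,P\rangle$. The trivial coset does not contribute to the nonzero Fourier coefficients of $E$. The other cosets in $\Gamma_\infty\backslash W_\ell$ correspond to the pairs $(c,d)$ with $c\ge1$, $(c,\ell)=1$ and $(d,\ell'c)=1$, and for them $\Im Bs=v/(\ell|\ell'cs+d|^2)$. For $n\in\cS$, the sum over $d$ modulo $\ell'c$ produces a Ramanujan sum, of absolute value at most $(n,\ell'c)=(n,c)$. Since $|\varphi_\ell(v)|\le v$,
\[
\Big|\int_0^1E(s)e(-nu)\dd u\Big|\le\sum_{\ell\mid N}\sum_{c\ge1}\frac{(n,c)}{\ell(\ell'c)^2}\int_\R\frac{v\dd u}{u^2+v^2}\ll\frac{(Nn)^\vep}N.
\]
Hence $\langle E,P\rangle\ll(NY)^\vep|\cS|Y/N$. We insert both estimates in \eqref{eq:three} and note that $|\cS|\le|\cS|^{1/2}Y^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=N^{1/6}$, and let $\cP$ be an amplifier of length $L$ and of either type $j$. We must show that $G(z)^2\ll N^{5/6+\vep}$ for $z\in\cF$. For $y\ge N^{-1/3}$ this follows from Proposition \ref{prop:fourier}, since $L^{j-1}/y\le N^{1/2+1/3}$.

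Let $y<N^{-1/3}$, and consider the bracket in Proposition \ref{prop:amp}. By \eqref{eq:upper}, the upper triangular matrices contribute $\ll N^\vep(L+L^2y)$. By Lemma \ref{lem:squares} with $T=1$, the other matrices of determinant one contribute $\ll N^\vep L$. The remaining determinants form the sets
\[
\{(pp')^j:p,p'\in\cP,\ p\ne p'\}\qquad\text{and}\qquad\{p^{2i}:p\in\cP\}\quad(1\le i\le j).
\]
Each of these sets $\cS$ has $\ll L^2$ elements and lies in an interval $[2^{-8}Y,Y]$ with $Y\le(2L)^8$. Proposition \ref{prop:sparse} gives
\[
\sum_{n\in\cS}\frac{M^*(z,n)}{\sqrt n}\ll N^\vep\Big(L+\frac{L^4}{\sqrt N}+\frac{L^6}N\Big).
\]
Altogether
\[
G(z)^2\ll N^{1+\vep}\Big(\frac1L+\frac{L^2}{\sqrt N}+\frac{L^4}N+y\Big)\ll N^{5/6+\vep}.\qedhere
\]
\end{proof}

\subsection{Regular Forms}

To count irregular forms we use Linnik's large sieve argument, as adapted to symmetric squares by Duke and Kowalski \cite{DK}. We need the following case of the large sieve of Thorner and Zaman \cite[Theorem 1.1 and the first remark after it]{TZ}. If $\Pi$ runs over any set of cuspidal automorphic representations of $\GL_3$ over $\Q$ with trivial central character and analytic conductor at most $\mathcal C$, and $q_\Pi$ is the arithmetic conductor, then for all complex numbers $\beta_n$,
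\begin{equation}\label{eq:sieve}
\sum_\Pi\Big|\sum_{\substack{n\le Z\\(n,q_\Pi)=1}}\beta_n\lambda_\Pi(n)\Big|^2\ll(\mathcal CZ)^\vep(Z+\mathcal C^{18})\sum_{n\le Z}|\beta_n|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Put $L=L_N\asymp N^{1/3}$. If $f$ is regular, there is an amplifier of length $L$ and type $2$. Let $z\in\cF$. For $y\ge N^{-1/3}$, Proposition \ref{prop:fourier} gives $G(z)^2\ll N^{2/3+\vep}$. For $y<N^{-1/3}$ we combine Proposition \ref{prop:amp} with \eqref{eq:upper} and with Lemma \ref{lem:squares} for $T=1$, $2L$ and $4L^2$. The result is
\[
G(z)^2\ll\frac{N^{1+\vep}}{L^2}\Big(L+\frac{L^4}N+L^2y\Big)\ll N^{2/3+\vep}.
\]
This proves \eqref{eq:third}.

Now let $f$ be irregular. There are no nonzero cusp forms of weight $\frac12$ at our levels, by the theorem of Serre and Stark \cite{SS}, so $\ka\ge\frac32$. The Shimura correspondence \cite{Shimura,Niwa,Cipra} gives a nonzero modular form of weight $2\ka-1$, level $2N$ and character $\eta^2$, with Hecke eigenvalues $\eta(p)p^{\ka-1}\tau(p)$ for $p\nmid2N$. If these were the eigenvalues of an Eisenstein series, we would have $|\tau(p)|\ge p^{\ka-1}-1$ and $f$ would be regular. So they belong to a cuspidal representation $\pi$ whose conductor divides $2N$. In particular, each local component $\pi_r$ at a prime $r$ is either an unramified twist of the Steinberg representation, or a principal series induced from characters $\chi_1,\chi_2$ with $\chi_1$ unramified and $\chi_2$ of conductor dividing $r$.

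The representation $\pi$ is not dihedral. Otherwise $\pi\cong\pi\otimes\chi$ for the character $\chi$ of an imaginary quadratic field, and $\chi_r(-1)=-1$ for some prime $r$. Then $\chi_r$ is ramified, so $\pi_r$ must be a principal series with $\chi_2=\chi_1\chi_r$. Its central character would take the value $-1$ at $-1$, which is impossible because it is a square.

By Gelbart and Jacquet \cite{GJ}, the adjoint lift $\Pi$ of $\pi$ is therefore cuspidal on $\GL_3$. The local description shows that it is ramified at exactly the same primes as $\pi$, and that its analytic conductor is $\ll N^2\le L^6$. We have $\lambda_\Pi(p)=|\tau(p)|^2-1$ for $p\nmid2N$, and Deligne's bound gives $|\lambda_\Pi(p)|\le3$ for $p\nmid q_\Pi$. Let $\nu$ be the number of primes in $(L,2L]$. At most two of them divide $N$. Since $f$ is irregular and $N$ is large,
\begin{equation}\label{eq:bias}
\sum_{\substack{L<p\le2L\\p\nmid q_\Pi}}\lambda_\Pi(p)\le-\frac34\cdot\frac{9\nu}{10}+3\cdot\frac\nu{10}+O(1)\le-\frac\nu3.
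\end{equation}

Let $k=108$, and let $\beta_n$ be the indicator function of the products of $k$ distinct primes from $(L,2L]$. In the $k$th power of the sum in \eqref{eq:bias}, the terms with a repeated prime contribute $O(\nu^{k-1})$. Hence $|\sum_{(n,q_\Pi)=1}\beta_n\lambda_\Pi(n)|\gg\nu^k$. We apply \eqref{eq:sieve} with $Z=(2L)^k$ and $\mathcal C\asymp L^6$. It shows that the irregular forms of weight $\ka$, for all characters and all $N$ with $L_N=L$, give rise to
\begin{equation}\label{eq:few}
\ll L^{k+\vep}\nu^{-k}\ll L^{2\vep}
\end{equation}
representations $\Pi$ in total.

(i) By Ramakrishnan \cite[Theorem 4.1.2]{Ram}, $\Pi$ determines $\pi$ up to a twist. By the local description, a twist whose conductor still divides $2N$ is unramified outside $2N$, and has at most two possible restrictions to $\Z_r^\times$ for each $r\mid2N$. So there are $\ll N^\vep$ choices of $\pi$. In turn $\pi$ determines $\eta^2$, which leaves $\ll N^\vep$ choices of $\eta$. The pair $(\pi,\eta)$ determines the eigenspace, and (i) follows from \eqref{eq:few}.

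(ii) Let $N$ be prime. Only finitely many $\pi$ of weight $2\ka-1$ have conductor dividing $2$. For each of these, the sum in \eqref{eq:bias} is $o(\nu)$ as $L\to\infty$, by the prime number theorem for $L(s,\Pi)$. So for large $N$ the representation $\Pi$ of an irregular form is ramified at $N$ and at no other odd prime. Thus $\Pi$ determines $N$. Summing \eqref{eq:few} over the powers of two $L\le2Q^{1/3}$ gives (ii).

(iii) Under the Riemann hypothesis for $L(s,\Pi)$, the sum in \eqref{eq:bias} is $\ll L^{1/2}\log^2N$, by \cite[Theorem 5.15]{IK}. This contradicts \eqref{eq:bias} for large $N$, so every eigenform of large level is regular.
\end{proof}

\end{document}
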